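\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{adef}{Definition}
\newtheorem{claim}{Claim}

\DeclareMathOperator{\emb}{emb}
\newcommand{\paramcount}[1]{$p$-\#\textsc{#1}}
\newcommand{\genprob}{Induced Subgraph With Property}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\spn}[1]{\langle #1 \rangle}

\begin{document}

\title{The Parameterised Complexity of Approximately Counting Dense Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The copies of a $k$-vertex pattern in a graph can be counted approximately in fixed-parameter time if the pattern has bounded treewidth. We prove a converse for all dense patterns. If $\cH$ is any recursively enumerable class of graphs of unbounded degeneracy, then \paramcount{Sub}$(\cH)$ has no FPTRAS, and cannot be approximated to within any computable function of $k$, unless every problem in W[1] has a randomised fpt-algorithm. No closure property, regularity or other structure is required of $\cH$. It follows that bounded treewidth is the exact criterion for an FPTRAS among classes of bounded clique-width and among classes with no long induced path. We then apply the reduction to monotone properties, in connection with a question of Jerrum and Meeks. Classes of bounded degeneracy and unbounded treewidth are not covered.
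\end{abstract}

\section{Introduction}

Approximation schemes for parameterised counting problems were first studied by Arvind and Raman \cite{arvind02}. Their central example is the following problem, in which $\cH$ is a fixed class of graphs.

\begin{quote}
\paramcount{Sub}$(\cH)$\\
\textit{Input:} A graph $G$ and a pattern $H \in \cH$.\\
\textit{Parameter:} $k = |V(H)|$.\\
\textit{Question:} What is the number of copies of $H$, induced or not, in $G$?
\end{quote}

The exact version is well understood: Curticapean and Marx \cite{radu14} showed that it is \#W[1]-hard unless the patterns have bounded vertex-cover number. Approximation is possible much more often. There is an FPTRAS whenever $\cH$ has bounded treewidth \cite{arvind02}, and the running time for paths and trees has recently been improved \cite{panolan26}. Jerrum and Meeks \cite{jerrum15} extended the FPTRAS to every monotone property whose edge-minimal graphs have bounded treewidth, and asked whether this hypothesis is needed.

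Lower bounds are scarce. Meeks \cite{meeks16} obtained hardness results for unbounded treewidth in a multicoloured variant. Without colours, the lower bounds that we know of in the literature come from the decision problem, which Grohe \cite{grohe07} conjectured to be W[1]-hard for every class of unbounded treewidth. Hardness is known if the cores of the patterns have unbounded treewidth \cite{grohe07}, and so for patterns of unbounded chromatic number (see also \cite{dvw19}). This says nothing about bipartite patterns. For these, Lin \cite{lin18} settled the long-standing case of bicliques, and Chen, Grohe and Lin \cite{cgl17} dealt with grids, walls and other patterns having a rigid skeleton. These proofs depend on the particular shape of the pattern. Lin's theorem, for example, does not extend directly to patterns which merely contain a large biclique, and a dense pattern need not even contain a short cycle.

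Hardness results for dense patterns in general have required other assumptions. Manurangsi, Rubinstein and Schramm \cite{mrs21} obtain them from a strong average-case hypothesis about planted cliques. Weaker worst-case results on dense subgraphs were derived by Chalermsook et al.\ \cite{chalermsook17} from Gap-ETH, a hypothesis which has recently been reported to be false \cite{openai26}.

In Section \ref{hardness} we show that \paramcount{Sub}$(\cH)$ is W[1]-hard to approximate for \emph{every} recursively enumerable class $\cH$ of unbounded degeneracy. This includes every such class of bipartite graphs of unbounded average degree. The reduction does not try to exclude unintended copies of $H$. Instead, it takes a random graph that is only just dense enough to contain $H$, in which the expected number of copies is known, and attaches a gadget that can accommodate dense pieces of $H$. The gadget accommodates slightly larger pieces if a given graph has a clique than if it does not. An extremal argument shows that the parameters can be set so that this small difference decides whether the gadget increases the count. The argument is specific to counting, and does not settle the decision problem.

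Several ingredients have precedents. Using the edges of a clique instance as vertices, so that a clique is a small set spanning many of them, is due to Lin \cite{lin18}. Comparing a planted structure with a random graph at its density threshold is the viewpoint of \cite{bhaskara10}. Random subsets of a vector space which meet all subspaces sparsely go back to Pudl\'ak and R\"odl \cite{pudlak04}, and our final second moment calculation is of the kind used by Spencer \cite{spencer90} to count extensions.

In Section \ref{monotone} we turn to the model of Jerrum and Meeks. We extend the lower bound to monotone properties whose edge-minimal graphs have equal numbers of edges and bounded chromatic number. We also give a simple example which shows that the first of these conditions cannot be dropped, and which answers their question, as literally posed, in the affirmative.

The rest of this section fixes notation (Section \ref{notation}), recalls the notions we need from parameterised complexity (Section \ref{complexity}) and defines the remaining problems (Section \ref{problems}).

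\subsection{Notation}
\label{notation}

Graphs are finite and simple. We write $[k]=\{1,\ldots,k\}$, and $e(H)$ for the number of edges of $H$. An \emph{embedding} of $H$ in $G$ is an injective homomorphism, and $\emb(H,G)$ is the number of embeddings; this is the number of copies of $H$ multiplied by the number of its automorphisms. For $A \subseteq V(H)$, the independence number of $H[A]$ is denoted by $\alpha(A)$.

The \emph{density} of $H$ is the maximum of $e(H[S])/|S|$ over non-empty sets $S \subseteq V(H)$, and the \emph{degeneracy} of $H$ is the largest minimum degree of a subgraph. The degeneracy lies between the density and twice the density, and is at most the treewidth.

\subsection{Parameterised counting complexity}
\label{complexity}

We refer to \cite{flumgrohe} for background. An \emph{fpt-algorithm} runs in time $f(k)|I|^{O(1)}$ on an instance $I$ with parameter $k$, for some computable $f$. An \emph{FPTRAS} for a counting problem $\Pi$ is a randomised algorithm which, for any prescribed relative error $\epsilon$ and failure probability $\delta$, estimates $\Pi(I)$ in time $f(k)$ times a polynomial in $|I|$, $1/\epsilon$ and $\log(1/\delta)$. Our lower bounds exclude far cruder estimates.

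\begin{adef}
A parameterised counting problem $\Pi$ is \emph{W[1]-hard to approximate} if the following holds for every computable function $g \geq 1$. If some randomised fpt-algorithm outputs, with probability at least $2/3$, a number between $\Pi(I)/g(k)$ and $g(k)\Pi(I)$, then every problem in W[1] has a randomised fpt-algorithm with error probability at most $1/3$.
\end{adef}

By taking the median of several runs, we may assume that such an algorithm succeeds with probability at least $9/10$.

\subsection{Problems considered}
\label{problems}

We reduce from the following problem, which is W[1]-complete \cite{fellows09}.

\begin{quote}
\textsc{Multicolour Clique}\\
\textit{Input:} A graph $G$, properly coloured with $\kappa$ colours.\\
\textit{Parameter:} $\kappa$.\\
\textit{Question:} Does $G$ contain a clique on $\kappa$ vertices?
\end{quote}

A \emph{property} is a computable sequence $\Phi = (\phi_1,\phi_2,\ldots)$, where $\phi_k$ assigns $0$ or $1$ to each graph on the vertex set $[k]$. It is \emph{monotone} if adding edges never decreases $\phi_k$. For distinct vertices $v_1,\ldots,v_k$ of $G$, let $G[v_1,\ldots,v_k]$ be the graph on $[k]$ in which $ij$ is an edge precisely when $v_iv_j \in E(G)$. The problem introduced in \cite{jerrum15} is as follows.

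\begin{quote}
\paramcount{\genprob}$(\Phi)$\\
\textit{Input:} A graph $G$ and $k \in \mathbb{N}$.\\
\textit{Parameter:} $k$.\\
\textit{Question:} For how many $k$-tuples of distinct vertices do we have $\phi_k(G[v_1,\ldots,v_k]) = 1$?
\end{quote}

\section{\paramcount{Sub}$(\cH)$ is hard to approximate when $\cH$ has unbounded degeneracy}
\label{hardness}

This section is devoted to our main result.

\begin{thm}
\label{main}
Let $\cH$ be a recursively enumerable class of graphs of unbounded degeneracy. Then \paramcount{Sub}$(\cH)$ is W[1]-hard to approximate.
\end{thm}

Almost all of the work goes into the following reduction. We state it for a set of patterns, since this is the form needed in Section \ref{monotone}.

\begin{thm}
\label{reduction-thm}
Given integers $\kappa \geq 3$ and $\chi \geq 2$, one can compute a number $m_0$ with the following property. Let $\cF$ be a set of graphs on $[k]$, all with the same number of edges and with chromatic number at most $\chi$, such that some member of $\cF$ has density at least $m_0$. Let $\Delta \in \mathbb{N}$, and let $G$ be an $n$-vertex instance of \textsc{Multicolour Clique} with $\kappa$ colours. Then a randomised algorithm constructs a graph $G^*$ and an integer $\tau \geq 1$ such that, with probability at least $9/10$,
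\begin{enumerate}
\item if $G$ has a $\kappa$-clique, then $\emb(H,G^*) \geq \Delta\tau$ for some $H \in \cF$;
\item if $G$ has no $\kappa$-clique, then $\sum_{H \in \cF} \emb(H,G^*) \leq \tau$.
\end{enumerate}
The running time is $f(\kappa,\chi,k,\Delta)\,n^{O(1)}$, where $f$ is computable and the exponent is an absolute constant.
\end{thm}

Section \ref{background} collects the results we quote. The gadget is built in Section \ref{gadget}, and its dense subgraphs are described in Section \ref{structure}. In Section \ref{pieces} we choose the parameters to suit the patterns, and in Section \ref{reduction} we complete the reduction.

\subsection{Background}
\label{background}

Patterns of large chromatic number will be handled by a theorem of Grohe.

\begin{thm}[\cite{grohe07}]
\label{grohe}
Let $\cH$ be a recursively enumerable class of graphs whose cores have unbounded treewidth. Then it is W[1]-hard, with parameter $|V(H)|$, to decide whether a given $H \in \cH$ has a homomorphism to a given graph.
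\end{thm}

The gadget lives on a hyperbolic quadric. Let $q$ be an odd prime, and equip $V = \mathbb{F}_q^D \times \mathbb{F}_q^D$ with the quadratic form $Q(x,y) = \sum_i x_iy_i$. Orthogonality refers to the associated non-degenerate symmetric bilinear form. A vector is \emph{singular} if $Q$ vanishes on it, and a subspace is \emph{totally singular} if all its vectors are singular. A \emph{generator} is a totally singular subspace of dimension $D$. We call a subspace \emph{thin} if it has dimension at most $D$ and is not a generator. The first two parts of the next proposition are standard (see \cite{ball15}), and the third follows from the Schwartz--Zippel lemma. Asymptotic notation refers to $q \to \infty$.

\begin{prop}
\label{quadric}
\begin{enumerate}
\item Every totally singular subspace is contained in a generator, and every generator $W$ satisfies $W^\perp = W$.
\item A totally singular subspace $U$ of dimension $i < D$ lies in exactly $2\prod_{l=1}^{D-i-1}(q^l+1) = \Theta\big(q^{\binom{D-i}{2}}\big)$ generators. If $i \leq D-2$, then $U^\perp$ contains $\Theta(q^{2D-i-1})$ singular vectors.
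\item A thin subspace contains at most $2q^{D-1}$ singular vectors.
\end{enumerate}
\end{prop}

\subsection{The gadget}
\label{gadget}

Fix $\kappa$ and $\chi$, and put $K = \binom{\kappa}{2}$ and $\delta = 1/(4\chi K^2)$. Choose a positive multiple $r$ of $4$ so large that the numbers
\[
D = r(r-1), \qquad j = \kappa(r+1), \qquad B = \binom{D}{2}, \qquad B' = \binom{D-j}{2}
\]
satisfy
\begin{equation}
\label{constants}
D \geq 4j \qquad \text{and} \qquad B+1 \leq (1+\delta)(B'-1).
\end{equation}
This is possible because $j/D \to 0$ as $r \to \infty$. Note that $V$ has $\Theta(q^B)$ generators.

The gadget depends on $G$, on an odd prime $q$ with $q^{D/4} \geq \kappa n$, and on rational numbers $0 < \theta \leq 1$ and $0 < \eta < \gamma \leq 1/4$. These three numbers will be determined by $\kappa$, $\chi$ and $\cF$. From now on we regard $\kappa$, $\chi$ and $\cF$ as fixed, and say that an event holds \emph{with high probability} if its probability tends to $1$ as $q \to \infty$. Implied constants and rates of convergence are computable from $\kappa$, $\chi$ and $\cF$, and do not depend on $G$.

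\paragraph*{Atoms and tags.}
Replace each vertex of $G$ by $q^{D/4}$ copies, called \emph{atoms}, which inherit its colour. There are at most $q^{D/2}$ atoms. A \emph{tag} is a pair of atoms whose originals are adjacent in $G$.

Split the $D$ pairs of coordinates of $V$ into $\kappa$ blocks of size $r$ and one block of size $D - \kappa r$. This gives an orthogonal decomposition $V = V_1 \oplus \cdots \oplus V_\kappa \oplus V_0$. For $i \geq 1$, the graphs of the alternating $r \times r$ matrices are $q^{\binom{r}{2}} = q^{D/2}$ distinct totally singular $r$-dimensional subspaces of $V_i$. Give each atom $a$ of colour $i$ a different one of these, $T_a$. Give it also a non-zero singular vector $v_a \in V_0$, chosen uniformly and independently. Put $\spn{a} = T_a + \mathbb{F}_q v_a$. An atom $a$ \emph{lies in} a subspace if $\spn{a}$ is contained in it, and a tag lies in a subspace if both its atoms do.

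Since $V_i$ has no totally singular subspace of dimension greater than $r$, at most one atom of each colour lies in any generator. Hence
\begin{equation}
\label{tags}
\begin{gathered}
\text{at most $K$ tags lie in any generator,}\\
\text{and at most $K-1$ if $G$ has no $\kappa$-clique.}
\end{gathered}
\end{equation}

\paragraph*{Points.}
Choose four random sets $Y_0, Y_1, X_P, X_R$ of non-zero singular vectors of $V$. Each such vector is included in them with respective probabilities
\[
q^{-D-\theta}, \qquad q^{-D-\theta}, \qquad q^{-D+\eta}, \qquad q^{-D+\gamma},
\]
all choices being independent. The elements of these sets are called \emph{points}. We treat the four sets as disjoint, even if a vector is chosen more than once.

\paragraph*{Vertices and edges.}
The gadget $\Omega$ has two kinds of vertex.
\begin{itemize}
\item Every point $x$ of $Y_0 \cup X_P \cup X_R$ is a \emph{plain} vertex. It is its own point, and $\spn{x}$ is the line it spans.
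\item For every $y \in Y_1$ and every tag $\{a,a'\}$ there is a \emph{tagged} vertex $v = (y,\{a,a'\})$. Its point is $y$, and $\spn{v} = \mathbb{F}_q y + \spn{a} + \spn{a'}$.
\end{itemize}
Distinct vertices $u$ and $v$ are adjacent if $\spn{u} \perp \spn{v}$, with two exceptions: tagged vertices are never adjacent to each other, and vertices of $X_R$ are never adjacent to vertices of $X_P \cup X_R$. A vertex $v$ \emph{lies in} a subspace if $\spn{v}$ is contained in it. Apart from the two exceptions, the vertices lying in a generator are pairwise adjacent. The gadget has $O(q^{3D})$ vertices.

We first determine how many points a generator contains.

\begin{lma}
\label{population}
Let $t_0,t_1 \geq 0$ be fixed integers whose sum $t$ satisfies $t \geq D$ and $\theta t = B'-1$. With high probability, the following statements hold.
\begin{enumerate}
\item Every generator contains $\Theta(q^\eta)$ points of $X_P$ and $\Theta(q^\gamma)$ points of $X_R$.
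\item Every generator contains at most $(1+\delta)t$ points of $Y_0 \cup Y_1$.
\item If $G$ has a $\kappa$-clique, then some generator contains $K$ tags, at least $t_0$ points of $Y_0$ and at least $t_1$ points of $Y_1$.
\end{enumerate}
\end{lma}
\begin{proof}
The first part follows from the Chernoff bound and a union bound over the $O(q^B)$ generators. For the second, let $u = \lceil (B+1)/\theta \rceil$. The probability that some generator contains $u$ points of $Y_0 \cup Y_1$ is $O(q^{B-\theta u}) = O(1/q)$, and $u - 1 < (B+1)/\theta \leq (1+\delta)t$ by \eqref{constants}.

For the third part, go through the vertices of a $\kappa$-clique, choosing for each a copy $a$ such that $v_a$ is orthogonal to the vectors chosen so far. By Proposition \ref{quadric}, applied to $V_0$, each copy is suitable with probability at least a constant times $q^{-\kappa}$. There are $q^{D/4} \geq q^{\kappa+1}$ copies, so with high probability the process succeeds. The $\kappa$ chosen atoms then lie in a totally singular subspace $U$, which we may take to have dimension exactly $j$. All $K$ tags between them lie in every generator containing $U$. We condition on the atoms, and put $l = D-j$.

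Call a $t$-tuple of vectors \emph{good} if it is contained in a generator $W \supseteq U$ and any $l$ of its entries are linearly independent modulo $U$. A good tuple determines $W$, and almost all $t$-tuples in each such $W$ are good, so there are $\Theta(q^{B'+Dt})$ good tuples. Let $Z$ count those whose first $t_0$ entries belong to $Y_0$ and whose other entries belong to $Y_1$. Then $\mathbb{E}Z = \Theta(q^{B'-\theta t}) = \Theta(q)$.

Condition on one good tuple being counted by $Z$, and consider the expected number of counted tuples that share exactly $i \geq 1$ points with it. If $i \geq l$, these tuples have the same generator, and the expectation is $O(q^{-\theta(t-i)}) = O(1)$. If $i < l$, there are $O\big(q^{\binom{l-i}{2}}\big)$ choices for the generator, and the expectation is
\[
O\Big(q^{\binom{l-i}{2} - \theta(t-i)}\Big) = O\Big(q^{1 + \theta i - il/2}\Big) = O(1),
\]
because $\binom{l}{2} - \binom{l-i}{2} \geq il/2$ and $l \geq 4$. So the variance of $Z$ is $O(\mathbb{E}Z)$, and $Z > 0$ with high probability.
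\end{proof}

\subsection{Dense subgraphs of the gadget}
\label{structure}

We now show that every small subgraph of $\Omega$ with large minimum degree has a part which lies in one generator and is attached to the rest through boundedly many vertices. It is essential that the bounds do not depend on $k$.

\begin{lma}
\label{leaf}
There are integers $b$ and $d$, computable from $\kappa$ and $\chi$ alone, such that the following holds with high probability. Let $F$ be a non-empty subgraph of $\Omega$ with at most $k$ vertices and minimum degree at least $d$. Then there are a generator $W$ and sets $\emptyset \neq I \subseteq S \subseteq V(F)$ such that every vertex of $S$ lies in $W$, all neighbours in $F$ of vertices of $I$ belong to $S$, and $|S \setminus I| \leq b$.
\end{lma}

All the randomness needed for this lemma is contained in one union bound. A \emph{mark} is either a point, or the vector $v_a$ of an atom $a$; vectors of different atoms count as different marks. Thus a plain vertex has one mark, and a tagged vertex has three.

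\begin{lma}
\label{coincidences}
Fix any bound on $s$ and $u$, independent of $q$. With high probability, the following holds for all subspaces $U_1,\ldots,U_s$ of $V$ (the \emph{seeds}) and all distinct marks $x_1,\ldots,x_u$. Suppose that each $x_i$ belongs to $\Sigma_i^\perp$, where $\Sigma_i$ is a sum of some of the seeds and some of the lines spanned by $x_1,\ldots,x_{i-1}$. Suppose also that $\Sigma_i^\perp$ is thin for $u_1$ values of $i$, and is a generator for the other $u_2$ values. Then
\[
3u_1 \leq u_2 + 16D^2s.
\]
\end{lma}
\begin{proof}
The expected number of points in a fixed thin subspace is $O(q^{-3/4})$, by Proposition \ref{quadric}, and in a fixed generator it is $O(q^{1/4})$. The expected number of atoms $a$ with $v_a$ in a fixed subspace of dimension at most $D$ is $O(q^{D/2} \cdot q^{D} / q^{2(D-\kappa r)-1}) = O(1/q)$, by \eqref{constants}.

There are at most $q^{4D^2s}$ choices for the seeds. There are $O(1)$ choices for which summands make up each $\Sigma_i$, and for which of the two cases applies to each $i$. Once these are fixed, $\Sigma_i$ is determined by $x_1,\ldots,x_{i-1}$. Since distinct marks are generated independently, the expected number of configurations with given $s$, $u_1$ and $u_2$ is $O(q^{4D^2s + u_2/4 - 3u_1/4})$. If the stated inequality fails, this is $O(q^{-1/4})$.
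\end{proof}

\begin{proof}[Proof of Lemma \ref{leaf}]
We assume the conclusion of Lemma \ref{coincidences}, with a bound on $s$ and $u$ that is large in terms of $k$ and $D$. Put $c = 6D^2$. The case $u_2 = 0$ gives:
\begin{quote}
$(\ast)$ Given $s$ seeds, at most $cs$ marks lie in thin subspaces of the form $\Sigma^\perp$, where $\Sigma$ is a sum of seeds.
\end{quote}
In particular, a thin subspace $U$ contains at most $c$ marks, as we see by taking the single seed $U^\perp$. A vertex is determined by its marks, so fewer than $(c+1)^3$ vertices lie in any thin subspace.

\begin{claim}
\label{incidences}
There is an integer $b_1$, depending only on $D$, such that the number of incidences between any set $T$ of at most $k$ points and any set $\cW$ of generators is at most $|T| + b_1|\cW|$.
\end{claim}
\begin{proof}[Proof of claim]
Choose $b_1$ so that a binomial random variable with parameters $b_1$ and $1/(4c)$ exceeds $c$ with probability at least $3/4$. In a minimal counterexample, $T$ is non-empty, every point of $T$ lies in at least two members of $\cW$, and every member of $\cW$ contains more than $b_1$ points of $T$.

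Sample the points of $T$ independently with probability $1/(4c)$, and take the lines spanned by the sampled points as seeds. A generator containing more than $c$ sampled points is spanned by them, because its proper subspaces are thin. For $x \in T$, fix two members $W,W'$ of $\cW$ containing $x$. With probability at least $1/2$ both are sums of seeds, and then $x$ belongs to the thin subspace $(W+W')^\perp = W \cap W'$. Taking expectations in $(\ast)$ gives $|T|/2 \leq |T|/4$, a contradiction.
\end{proof}

Now set
\[
b_2 = 32D^2(\kappa+1) + 3b_1, \qquad b = \max\{Kb_2,(c+1)^3\}.
\]
Given $F$, let $\cW$ be the set of generators in which more than $b$ vertices of $F$ lie, and let $w = |\cW|$. Each member of $\cW$ is spanned by the subspaces of those vertices, so $w \leq 2^k$. Call an edge of $F$ \emph{stray} if there is no member of $\cW$ in which both its ends lie.

\begin{claim}
\label{stray}
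There is an integer $d_1$, depending only on $b$ and $D$, such that every non-empty subgraph of $F$ formed by stray edges has a vertex of degree less than $d_1$.
\end{claim}
\begin{proof}[Proof of claim]
First, suppose that $v$ is joined by stray edges to $b+1$ vertices, and let $\Sigma$ be the sum of their subspaces. Then $\Sigma$ is not thin, as $b \geq (c+1)^3$. If $\Sigma$ were a generator, it would belong to $\cW$, and $v$ would lie in $\Sigma^\perp = \Sigma$, so the edges would not be stray. Hence $\dim \Sigma > D$, and all marks of $v$ belong to the thin subspace $\Sigma^\perp$.

Put $\pi = 1/(2c(c+1))$. Choose $d_1$ even, and so large that a binomial random variable with parameters $d_1/2$ and $\pi$ exceeds $b$ with probability at least $1 - 1/(4(b+1))$. Suppose that stray edges form a subgraph $F'$ of minimum degree at least $d_1$. Let $n_0$ be its number of plain vertices; this is positive, since tagged vertices are pairwise non-adjacent.

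Sample the plain vertices of $F'$ independently with probability $\pi$, and let $s$ be the number sampled. Call a tagged vertex \emph{caught} if more than $b$ of its neighbours in $F'$ are sampled. Call a plain vertex \emph{caught} if more than $b$ of its neighbours in $F'$ are either sampled plain vertices or caught tagged vertices. Each tagged vertex is caught with probability at least $1 - 1/(4(b+1))$. A plain vertex has at least $d_1/2$ plain neighbours or at least $b+1$ tagged neighbours, and in either case it is caught with probability at least $3/4$.

Take the subspaces of the sampled vertices as seeds. By the first paragraph and $(\ast)$, the caught tagged vertices have at most $cs$ marks in total. Add a seed for each of these marks, namely the line of a point or the subspace $\spn{a}$ of an atom. The subspace of every caught tagged vertex is now a sum of seeds, so a second application of $(\ast)$ shows that at most $c(c+1)s$ plain vertices are caught. Taking expectations gives $3n_0/4 \leq n_0/2$, a contradiction.
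\end{proof}

Put $d = 128D^2Kd_1$, and suppose that $F$ has minimum degree at least $d$. Let $F_0$ be the set of vertices of $F$ that lie in no member of $\cW$. Let $F_1$ be the set of the other vertices that are incident with a stray edge, and let $Z$ be the set of points of vertices in $F_1$.

By \eqref{tags}, at most $K$ vertices with a given point lie in a given generator. Claim \ref{incidences} therefore gives $|F_1| \leq K(|Z| + b_1w)$. All edges meeting $F_0$ are stray, and by Claim \ref{stray} there are at most $d_1(|F_0|+|F_1|)$ stray edges. So $d|F_0| \leq 2d_1(|F_0| + |F_1|)$, and
\begin{equation}
\label{outside}
|F_0| \leq \frac{4d_1}{d}|F_1| \leq \frac{|Z| + b_1w}{32D^2}.
\end{equation}
In particular $w \geq 1$, as otherwise $F_1$ is empty and $F_0 = V(F)$.

\begin{claim}
\label{few-stray}
$|Z| \leq (32D^2(\kappa+1) + b_1)w$.
\end{claim}
\begin{proof}[Proof of claim]
Take as seeds the members of $\cW$, the subspaces of the atoms lying in members of $\cW$, and the subspaces of the vertices of $F_0$. There are $s \leq (\kappa+1)w + |F_0|$ seeds.

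For each $z \in Z$, choose a vertex $v \in F_1$ with point $z$, a member $W$ of $\cW$ in which $v$ lies, and a stray edge $vu$. Then $u$ does not lie in $W$, so $z$ belongs to the thin subspace $(W + \spn{u})^\perp$. If $u \in F_0$, then $W + \spn{u}$ is a sum of seeds. Otherwise $u \in F_1$, and $W + \spn{u}$ is a sum of seeds and the line of the point $z' \in Z$ of $u$. Here $z' \neq z$, because $u$ and $v$ are not both tagged.

In a random ordering of $Z$, each $z$ of the second type follows its $z'$ with probability $1/2$. So there is an ordering in which at least half the points of $Z$ lie in a thin subspace of the form allowed in Lemma \ref{coincidences}. Each of the others lies in a generator $W = W^\perp$ which is a seed. The lemma gives $3|Z|/2 \leq |Z|/2 + 16D^2s$. By \eqref{outside},
\[
|Z| \leq 16D^2 s \leq 16D^2(\kappa+1)w + (|Z| + b_1w)/2,
\]
and the claim follows.
\end{proof}

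Let $Z'$ be the set of points of vertices of $F$ which belong to at least two members of $\cW$. Claim \ref{incidences} gives $2|Z'| \leq |Z'| + b_1w$, so $|Z'| \leq b_1w$. By Claims \ref{incidences} and \ref{few-stray}, there are at most $b_2w$ incidences between $Z \cup Z'$ and $\cW$. Hence some $W \in \cW$ contains at most $b_2$ points of $Z \cup Z'$.

Let $S$ consist of the vertices of $F$ lying in $W$, and let $I$ consist of those whose point is not in $Z \cup Z'$. Then $|S \setminus I| \leq Kb_2 \leq b < |S|$, so $I$ is non-empty. A vertex of $I$ meets no stray edge and lies in no other member of $\cW$, so all its neighbours lie in $W$.
\end{proof}

\subsection{Choosing a piece of a pattern}
\label{pieces}

Let $m \geq m_0$ be the largest density of a member of $\cF$, and set
\[
M = 6D, \qquad \varepsilon = \frac{1}{8M}, \qquad h = 2(b+B).
\]
Like $b$ and $d$, these three numbers depend only on $\kappa$ and $\chi$. We take $m_0$ so large that
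\begin{equation}
\label{mzero}
m \geq 2d, \qquad \frac{m}{2K} \geq \max\Big\{B,\frac{1}{\delta}\Big\}, \qquad \frac{\varepsilon m}{2\chi} > \frac{8hK}{\delta}.
\end{equation}

A \emph{piece} is a triple $(A,P,R)$ of disjoint sets of vertices of one graph $H \in \cF$. It describes a way of placing part of $H$ in a generator, with $P$ in $X_P$, with $R$ in $X_R$, and with $A$ on vertices whose points belong to $Y_0 \cup Y_1$. An edge of $H$ is \emph{free} if it has both ends in $A \cup P$ or joins $A$ to $R$. We write $f(A,P,R)$ for the number of free edges.

Put $C_P = (1 + \varepsilon/(2\chi))m$ and $C_R = (1-\varepsilon)m$. For a number $C$, the \emph{gain} of the piece is
\[
g_C(A,P,R) = f(A,P,R) - C|A| - C_P|P| - C_R|R|.
\]
Its \emph{load} is
\[
\lambda(A) = |A| - \alpha(A) + \frac{\alpha(A)}{K-1}.
\]
As we shall see, the load is a lower bound on the number of points of $Y_0 \cup Y_1$ needed to accommodate $A$ when $G$ has no $\kappa$-clique. Note that $|A|/K \leq \lambda(A) \leq |A|$.

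The next lemma finds a value of $C$ at which the gain jumps from clearly negative to clearly positive over a small range of loads. The size of the piece that it produces cannot be bounded in terms of $m$, and this is why the gadget has to work for arbitrarily small $\theta$.

\begin{lma}
\label{choice}
One can compute a rational number $C$, with $C_P < C \leq (1+\varepsilon/\chi)m$, and a piece $(A,P,R)$, with $|A| \geq m/2$, such that
\begin{enumerate}
\item $g_C(A,P,R) \geq hm$;
\item no piece $(A,P',R')$ in the same graph has larger gain;
\item every piece $(A',P',R')$ with at least $m/2$ vertices in total and with $\lambda(A') \leq (1-\delta)\lambda(A)$ has $g_C(A',P',R') \leq -hm$.
\end{enumerate}
\end{lma}
\begin{proof}
Put $C_0 = (1+\varepsilon/\chi)m$ and $C(x) = C_0 - 2hm/(\delta x)$. Call a piece $(A,P,R)$ a \emph{candidate} if $|A| \geq m/2$ and $g_{C(\lambda(A))}(A,P,R) > -hm$.

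There is at least one candidate. Let $S$ be a vertex set spanning $m|S|$ edges in some member of $\cF$, so that $|S| \geq 2m+1$. Let $R \subseteq S$ be an independent set of size $\lceil |S|/\chi \rceil$, and let $A = S \setminus R$. Then $|A| \geq m$, all edges within $S$ are free in $(A,\emptyset,R)$, and
\[
g_{C_0}(A,\emptyset,R) = (m - C_0)|S| + (C_0 - C_R)|R| \geq \varepsilon m|S|/\chi^2 > 0.
\]
Replacing $C_0$ by the smaller number $C(\lambda(A))$ only increases the gain.

Choose a candidate $(A,P,R)$ whose load $L = \lambda(A)$ is as small as possible, and put
\[
C = C(L) - \frac{2hm}{L} = C_0 - \frac{2hm(1+\delta)}{\delta L}.
\]
Since $L \geq m/(2K)$, we have $C \geq C_0 - 8hK/\delta > C_P$, by \eqref{mzero}. Since $|A| \geq L$, lowering the parameter from $C(L)$ to $C$ raises the gain by at least $2hm$, which proves the first assertion. We obtain the second by replacing $P$ and $R$ with sets that maximise the gain for this $A$.

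For the third assertion, suppose first that $|A'| \geq m/2$. Then $(A',P',R')$ is not a candidate. Moreover $1/\lambda(A') \geq (1+\delta)/L$, so $C \geq C(\lambda(A'))$, and hence $g_C(A',P',R') \leq -hm$. Now suppose that $|A'| < m/2$. There are then at most $m|A' \cup P'| + m|R'|/2$ free edges. So the gain is at most $-\varepsilon m/(2\chi)$ times the number of vertices of the piece, and this is at most $-hm$ by \eqref{mzero}.
\end{proof}

\subsection{The reduction}
\label{reduction}

Fix $C$ and $(A,P,R)$ as in Lemma \ref{choice}, and let $L = \lambda(A)$. We define
\begin{gather*}
\beta = M/C, \qquad \eta = \beta(C - C_P), \qquad \gamma = \beta(C - C_R), \\
t_0 = |A| - \alpha(A), \qquad t_1 = \lceil \alpha(A)/K \rceil, \qquad t = t_0 + t_1, \qquad \theta = (B'-1)/t.
\end{gather*}
These are admissible parameters for the gadget and for Lemma \ref{population}. Indeed, $0 < \eta < \gamma \leq 2\varepsilon M = 1/4$, and $t \geq |A|/K \geq B \geq D$, so that $\theta \leq 1$.

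Since $\alpha(A) \geq |A|/\chi \geq L/\chi$ and $\delta L \geq 1$, we have
\[
t \leq L - \frac{\alpha(A)}{K(K-1)} + 1 \leq (1-4\delta)L + 1 \leq (1-3\delta)L,
\]
and therefore
\begin{equation}
\label{capacity}
(1+\delta)t \leq (1-\delta)L.
\end{equation}
The definitions also give, for any piece $(A',P',R')$ with vertex set $S$,
\begin{equation}
\label{gain}
\beta g_C(A',P',R') = \beta f(A',P',R') - M|S| + \eta|P'| + \gamma|R'|,
\end{equation}
and, because $C \leq 2m$,
\begin{equation}
\label{margin}
\beta hm \geq Mh/2 \geq Mb + B.
\end{equation}

The graph $G^*$ consists of the gadget $\Omega$ together with $N = q^M$ further vertices. In addition to the edges of $\Omega$, every pair of vertices of $G^*$, other than a pair of tagged vertices, receives a \emph{random edge} independently with probability $p = q^{-\beta}$. The tagged vertices thus remain an independent set. Let $e$ be the common number of edges of the members of $\cF$, and put
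\[
\mu = N^kp^e.
\]
As $e \leq mk < Ck$, we have $\mu \geq 1$. Up to a constant factor, $\mu$ is the expected number of embeddings of a member of $\cF$ that avoid the gadget.

In the next two lemmas we fix an outcome of $\Omega$ that satisfies the conclusions of Lemmas \ref{population} and \ref{leaf}, so that only the random edges remain to be chosen. We first show that, without a clique, the gadget makes no real difference to the count.

\begin{lma}
\label{no}
If $G$ has no $\kappa$-clique, then $\mathbb{E}[\emb(H,G^*)] = O(\mu)$ for every $H \in \cF$.
\end{lma}
\begin{proof}
For a subgraph $F$ of $H$, let $\nu(F)$ be the number of embeddings of $F$ in $\Omega$ for which the vertices sent to tagged vertices form an independent set in $H$. We claim that
\begin{equation}
\label{nu}
\nu(F) = O\big(q^{M|V(F)| - \beta e(F)}\big).
\end{equation}
This implies the lemma. An embedding of $H$ in $G^*$ determines the subgraph $F$ formed by the vertices and edges that it sends to vertices and edges of $\Omega$. All other edges of $H$ must be sent to random edges. Hence
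\[
\mathbb{E}[\emb(H,G^*)] \leq \sum_F \nu(F)\,N^{k-|V(F)|}\,p^{e - e(F)} = O(\mu).
\]

We prove \eqref{nu} by induction on $|V(F)|$, the empty graph being trivial. Suppose first that $F$ has a vertex $v$ of degree at most $m/2$. Then $\nu(F) = O(q^{3D})\,\nu(F-v)$. Since $3D + \beta m/2 \leq M$, the bound for $F$ follows from the bound for $F - v$.

So we may assume that $F$ has minimum degree greater than $m/2 \geq d$. Consider an embedding counted by $\nu(F)$. Applying Lemma \ref{leaf} to its image, we obtain a generator $W$ and sets $\emptyset \neq I \subseteq S \subseteq V(F)$. Here $|S| > m/2$, since $S$ contains the neighbourhood of a vertex. Partition $S$ into sets $A_0$, $A_1$, $P'$ and $R'$, according to whether the point of the image belongs to $Y_0$, $Y_1$, $X_P$ or $X_R$. Put $A' = A_0 \cup A_1$.

The set $A_1$ is independent in $H$, and by \eqref{tags} each point of $Y_1$ is used by at most $K-1$ of its vertices. Using Lemma \ref{population} and \eqref{capacity}, we deduce that
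\[
\lambda(A') \leq |A_0| + \frac{|A_1|}{K-1} \leq (1+\delta)t \leq (1-\delta)L.
\]
Lemma \ref{choice} now gives $g_C(A',P',R') \leq -hm$.

Let $e_I$ be the number of edges of $F$ that meet $I$. These edges lie within $S$, and they are free, because $\Omega$ has no edge from $X_R$ to $X_P \cup X_R$. So \eqref{gain} and \eqref{margin}, together with $|S| \leq |I| + b$, yield
\begin{equation}
\label{removal}
B + \eta|P' \cap I| + \gamma|R' \cap I| \leq M|I| - \beta e_I.
\end{equation}

There are $O(1)$ possibilities for $I$, $S$ and the partition of $S$. Fix one that occurs. An embedding giving rise to it is determined by its restriction to $F - I$, the generator $W$, and the images of the vertices of $I$ among the vertices lying in $W$. There are $O(q^B)$ choices for $W$. Given $W$, Lemma \ref{population} leaves $O(1)$ choices for each vertex of $A' \cap I$, $O(q^\eta)$ for each vertex of $P' \cap I$, and $O(q^\gamma)$ for each vertex of $R' \cap I$. By \eqref{removal}, the number of these embeddings is $O(q^{M|I| - \beta e_I})\,\nu(F-I)$. The induction hypothesis for $F - I$ completes the proof of \eqref{nu}.
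\end{proof}

If there is a clique, then the piece $(A,P,R)$ fits into a generator, and its positive gain shows up in the count.

\begin{lma}
\label{yes}
Suppose that $G$ has a $\kappa$-clique, and let $H \in \cF$ be the graph containing $(A,P,R)$. With high probability, $\emb(H,G^*)$ is at least a positive constant times $q\mu$.
\end{lma}
\begin{proof}
Let $W$ be the generator provided by the third part of Lemma \ref{population}. At least $Kt_1 \geq \alpha(A)$ tagged vertices lie in $W$. We may therefore fix an injection of $A$ into the vertices lying in $W$ which sends a maximum independent subset of $A$ to tagged vertices, and the other $t_0$ vertices to $Y_0$.

Let $U = V(H) \setminus (A \cup P \cup R)$. Consider the injective extensions of this map which send $P$ into $X_P \cap W$, send $R$ into $X_R \cap W$, and send $U$ into the $N$ vertices outside the gadget. Every such extension sends all free edges to edges of $\Omega$. Let $Z$ count the extensions which send every other edge of $H$ to a random edge; then $\emb(H,G^*) \geq Z$. No edge within $A$ needs a random edge, so each of the pairs concerned receives one with probability $p$. By \eqref{gain},
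\[
\mathbb{E}Z = \Theta\Big(q^{\eta|P| + \gamma|R| + M|U|}\,p^{e - f(A,P,R)}\Big) = \Theta\Big(\mu\, q^{\beta g_C(A,P,R)}\Big).
\]
Here $\beta g_C(A,P,R) \geq \beta hm \geq 1$, so it suffices to show that the variance of $Z$ is $o((\mathbb{E}Z)^2)$.

For $J \subseteq P \cup R \cup U$, let $e_J$ be the number of non-free edges of $H$ within $A \cup J$. Classify ordered pairs of extensions by the set $J$ of vertices outside $A$ whose images under the first are also used by the second. Two such extensions require at most $e_J$ random edges in common, and the corresponding events are independent if $J$ is empty. The variance of $Z$ is therefore at most a constant times
\[
(\mathbb{E}Z)^2 \sum_{J \neq \emptyset} q^{\beta e_J - \eta|J \cap P| - \gamma|J \cap R| - M|J \cap U|}.
\]

To bound $e_J$, consider the piece $(A, P \cup J, R \setminus J)$. Every edge that was free is still free, and so are the $e_J$ edges just counted. By the second assertion of Lemma \ref{choice} the gain has not increased, so
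\[
e_J \leq (C_P - C_R)|J \cap R| + C_P|J \cap U|.
\]
Multiplying by $\beta$ gives $\beta e_J \leq (\gamma - \eta)|J \cap R| + (M - \eta)|J \cap U|$. Thus each term of the sum is at most $q^{-\eta|J|}$, and the sum is $O(q^{-\eta})$, as required.
\end{proof}

We can now prove the two theorems stated at the start of the section.

\begin{proof}[Proof of Theorem \ref{reduction-thm}]
Construct $G^*$ as above, and put $\tau = \lceil q^{1/2}\mu \rceil$. With high probability, $\Omega$ satisfies the conclusions of Lemmas \ref{population} and \ref{leaf}. If $G$ has no $\kappa$-clique, then Lemma \ref{no} and Markov's inequality give $\sum_{H \in \cF} \emb(H,G^*) \leq \tau$ with high probability. If $G$ has a $\kappa$-clique, then Lemma \ref{yes} gives $\emb(H,G^*) \geq \Delta\tau$ for some $H \in \cF$, with high probability.

All our estimates are effective, so we can compute $q_0$ from $\kappa$, $\chi$, $\cF$ and $\Delta$ such that the failure probability is at most $1/20$ whenever $q \geq q_0$. We allow a further error of $1/20$ for simulating coins of irrational bias with fair coins. Let $q$ be the least odd prime which is at least $\max\{q_0,(\kappa n)^{4/D}\}$. By Bertrand's postulate, $N = q^{6D}$ is at most $n^{24}$ times a computable function of $\kappa$, $\chi$, $k$ and $\Delta$. The graph $G^*$ has $O(N)$ vertices. It can be built by listing the vectors of $V$ and then considering each pair of vertices in turn, which gives the stated running time.
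\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that a randomised fpt-algorithm approximates \paramcount{Sub}$(\cH)$ to within a factor $g(k)$. It then approximates $\emb(H,\cdot)$ to within the same factor. We distinguish two cases.

\paragraph*{$\cH$ has unbounded chromatic number.}
A graph has the same chromatic number as its core, and a graph of treewidth $s$ is $(s+1)$-colourable, so Theorem \ref{grohe} applies. Now $H$ has a homomorphism to $G$ if and only if it embeds in the graph obtained from $G$ by replacing each vertex with $k$ independent copies. The approximation algorithm distinguishes zero from a positive count, and so solves a W[1]-hard problem.

\paragraph*{$\cH$ has chromatic number at most $\chi$.}
Given an instance $G$ of \textsc{Multicolour Clique} with $\kappa \geq 3$ colours, enumerate $\cH$ until a graph $H$ of density at least $m_0$ appears. Its order $k$ is a computable function of $\kappa$. Apply Theorem \ref{reduction-thm} with $\cF = \{H\}$ and an integer $\Delta > g(k)^2$, and accept if the estimate of $\emb(H,G^*)$ exceeds $g(k)\tau$. This is an fpt-algorithm with parameter $\kappa$, and it is correct with probability at least $4/5$.
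\end{proof}

In some families of graphs, large treewidth can only arise from large degeneracy. For patterns drawn from such a family we obtain a complete classification.

\begin{cor}
Let $\cH$ be a recursively enumerable class of graphs which has bounded clique-width, or which excludes some path as an induced subgraph. If $\cH$ has bounded treewidth then \paramcount{Sub}$(\cH)$ has an FPTRAS, and otherwise it is W[1]-hard to approximate.
\end{cor}
\begin{proof}
The first assertion is due to Arvind and Raman \cite{arvind02}. For the second, by Theorem \ref{main} it is enough to show that bounded degeneracy forces bounded treewidth. A class of bounded degeneracy excludes some biclique as a subgraph. Graphs of bounded clique-width with no large biclique have bounded treewidth \cite{gurski00}. Graphs with no large biclique and no long induced path have no long path at all \cite{atminas12}, and so they too have bounded treewidth.
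\end{proof}

\section{Application to \paramcount{\genprob}$(\Phi)$}
\label{monotone}

Let $\Phi$ be a monotone property, and write $\cF_k$ for the set of edge-minimal graphs $H$ on $[k]$ with $\phi_k(H) = 1$. We call $\Phi$ \emph{equal-sized} if, for each $k$, all members of $\cF_k$ have the same number of edges. Being connected and being Hamiltonian are examples. For such properties, the presence of a single dense minimal graph among many sparse ones is enough to cause hardness.

\begin{thm}
\label{properties}
Let $\Phi$ be an equal-sized monotone property, and suppose that $\bigcup_k \cF_k$ has bounded chromatic number and unbounded degeneracy. Then \paramcount{\genprob}$(\Phi)$ is W[1]-hard to approximate.
\end{thm}
\begin{proof}
A tuple $(v_1,\ldots,v_k)$ of distinct vertices of a graph $G^*$ is counted precisely when $i \mapsto v_i$ is an embedding of some member of $\cF_k$. The answer therefore lies between $\max_{H \in \cF_k} \emb(H,G^*)$ and $\sum_{H \in \cF_k} \emb(H,G^*)$. Given $\kappa$, we can search for a value of $k$ such that $\cF_k$ contains a graph of density at least $m_0$. We then apply Theorem \ref{reduction-thm} with $\cF = \cF_k$, and conclude as in the proof of Theorem \ref{main}.
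\end{proof}

Jerrum and Meeks \cite{jerrum15} asked whether an FPTRAS can exist for a monotone property whose edge-minimal graphs do not all have bounded treewidth. It can, for the simple reason that the dense minimal graphs may be outnumbered by sparse ones with fewer edges. In particular, Theorem \ref{properties} needs the assumption that $\Phi$ is equal-sized.

\begin{prop}
There is a monotone property $\Phi$, whose edge-minimal graphs are bipartite and have unbounded degeneracy, such that \paramcount{\genprob}$(\Phi)$ has an FPTRAS.
\end{prop}
\begin{proof}
Let $\phi_1$ and $\phi_2$ be identically zero. For $k \geq 3$, let $\phi_k(H) = 1$ if $H$ contains a spanning star or a biclique with parts of sizes $\lfloor (k-1)/2 \rfloor$ and $\lceil (k-1)/2 \rceil$. The edge-minimal graphs are the spanning stars and these bicliques together with an isolated vertex. The property does not depend on the labelling, so it suffices to count the \emph{good} $k$-sets, which induce graphs satisfying it, and to multiply by $k!$.

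Let $G$ have $n$ vertices and maximum degree $s$. Let $\mathcal{Q}$ be the set of quadruples $(u,v,w,T)$ in which $u,v,w$ are distinct vertices and $T$ is a set of $k-3$ other vertices, each adjacent to $u$ or to $v$. Every good set has the form $\{u,v,w\} \cup T$ for at least one and at most $k^3$ of these quadruples. We can compute $|\mathcal{Q}|$ and sample from $\mathcal{Q}$ in polynomial time, and $|\mathcal{Q}| \leq n^3(2s)^{k-3}$.

If $s < k-1$, we list $\mathcal{Q}$ and count exactly. Otherwise, the stars at a vertex of maximum degree give at least $\binom{s}{k-1} \geq (s/k)^{k-1}$ good sets, and this is at least $|\mathcal{Q}|/((2k)^kn^3)$. Sample a quadruple, and score $0$ if its vertex set is not good; if it is good, score the reciprocal of the number of quadruples with that vertex set. The score lies in $[0,1]$, and its mean is the number of good sets divided by $|\mathcal{Q}|$. The mean is thus at least $1/((2k)^kn^3)$, and by the Chernoff bound averaging independent scores gives an FPTRAS.
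\end{proof}

\section{Conclusions and Open Problems}

We have proved that, unless W[1] has randomised fpt-algorithms, a recursively enumerable class of patterns can be counted approximately only if it has bounded degeneracy. Since bounded treewidth is sufficient, the classification of \paramcount{Sub}$(\cH)$ is reduced to sparse classes, and it is complete for classes of bounded clique-width and for classes without long induced paths. The same lower bound holds for equal-sized monotone properties whose edge-minimal graphs have bounded chromatic number.

We have not obtained a classification of all pattern classes, and we close with three questions.
\begin{enumerate}
\item Is \paramcount{Sub}$(\cH)$ W[1]-hard to approximate for every recursively enumerable class of bounded degeneracy and unbounded treewidth? Our method needs the density of the pattern to exceed the constants in Lemma \ref{leaf}.
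\item Is the decision problem W[1]-hard for every recursively enumerable class of unbounded degeneracy? Our reduction relies on a gap between two counts, and does not produce graphs that are free of the pattern.
\item Can Theorem \ref{reduction-thm} be derandomised?
\end{enumerate}

\end{document}
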